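\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\theoremstyle{plain}
\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\RR}{\mathcal R}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Discrete harmonic embeddings in spherical 2-dimensional orbifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove Tutte's spring embedding theorem for all spherical orbifolds $S^2/G$ with $|G|\ge3$: for arbitrary positive edge weights, every energy minimizing map is an embedding with convex faces. Tutte maps to spherical orbifolds were introduced by Aigerman--Kovalsky--Lipman, who prove bijectivity under additional assumptions. We also prove uniqueness when $G$ fixes no nonzero vector, and show that the theorem fails for every group of order at most two.
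\end{abstract}

\section{Introduction}

In \cite{AKL}, Aigerman, Kovalsky and Lipman study discrete harmonic maps from triangulated surfaces to spherical orbifolds. The edges are treated as springs, marked vertices are held at the cone points, and the other vertices move to an equilibrium of the Dirichlet energy. They prove that the resulting map is a bijection under additional assumptions, which are satisfied in all of their experiments. This leaves the question of whether minimizing the energy is by itself enough to produce a bijection. Here we answer that question for every quotient of the sphere by a finite group of isometries.

Theorems of this kind begin with Tutte \cite{T}, who treats 3-connected graphs in a convex planar polygon. Colin de Verdi\`ere \cite{CdV2} extends Tutte's theorem to surfaces of non-positive curvature, and Aigerman and Lipman \cite{AL1,AL2} treat Euclidean and hyperbolic orbifolds. The smooth counterpart is the theorem of Schoen and Yau \cite{SY} on harmonic diffeomorphisms. All of these results depend on the sign of the curvature. For a positively curved target the energy is not convex, and the Gauss--Bonnet argument that excludes folds does not apply. Jost and Schoen \cite{JS} handle arbitrary curvature in the smooth setting by minimizing among diffeomorphisms only.

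A different route to the sphere goes through the matrices introduced by Colin de Verdi\`ere in \cite{CdV1}. Lov\'asz and Schrijver \cite{LS} and Lov\'asz \cite{L} show that if such a matrix on a 3-connected planar graph has exactly one negative eigenvalue and a 3-dimensional kernel, then the kernel embeds the graph in $S^2$. Gotsman, Gu and Sheffer \cite{GGS} connect this theory with spherical spring equilibria. Every equilibrium lies in the kernel of a matrix with the right signs, its stress matrix, but the equilibrium equations do not give the two spectral conditions. Our task is to deduce them from minimality.

To do so we first minimize in a sphere of much larger dimension, and then use planarity to show that the minimizer lies in a 2-sphere after all. The use of a spare dimension to obtain a semidefinite stress is familiar from semidefinite programming \cite{BM}. Certifying a configuration by its stress matrix goes back to Connelly \cite{C}, and Winter \cite{W} does this with the matrices of polytopes from \cite{L,I}.

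We fix definitions in Section~\ref{SBack}. A mesh on $S^2/G$ is represented there by its lift, which we model by a $G$-invariant convex polytope $P$. The mesh is called adapted if its cone points are vertices and its mirrors are unions of edges. Admissible maps are the equivariant maps that keep the cone points in place. Section~\ref{SExist} sets up the higher dimensional problem, and Section~\ref{SIndex} shows that the stress matrix of its solution has exactly one negative eigenvalue. In Section~\ref{SProp} we deduce the main result.

\begin{theorem*}[cf. Theorem~\ref{main}]
Let $G\subset O(3)$ be a finite group with $|G|\ge3$, and let $P$ be an adapted mesh. For any positive $G$-invariant edge weights, every admissible map of least energy is a harmonic embedding with strictly convex faces.
\end{theorem*}

Apart from the two families of groups that fix an axis pointwise, we also obtain uniqueness.

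\begin{theorem*}[cf. Theorem~\ref{unique}]
Suppose in addition that $G$ fixes no nonzero vector. Up to isometries commuting with $G$, there is exactly one minimizer, and it is the only equivariant harmonic embedding with strictly convex faces.
\end{theorem*}

As a consequence, for such groups the ratios of edge length to exterior dihedral angle can be prescribed freely for symmetric polytopes dual to $P$, and they determine the polytope (Corollary~\ref{polytope}). Finally we show that the hypothesis on $G$ is sharp.

\begin{theorem*}[cf. Theorem~\ref{sharp}]
For every $G\subset O(3)$ with $|G|\le2$ there are an adapted mesh and weights for which no minimizer is an embedding.
\end{theorem*}

For the projective plane, the only possible failure is a collapse into a projective line (Theorem~\ref{projective}).

\section{Background}\label{SBack}

\subsection{Meshes on spherical orbifolds}

Throughout, $G\subset O(3)$ is a finite group and $P\subset\R^3$ is a $G$-invariant convex polytope with the origin in its interior. Its graph $\Gamma$ is planar and 3-connected. We write $V$ for the set of vertices and $u_i\in\R^3$ for the position of $i\in V$.

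\begin{definition}
The polytope $P$ is an \textit{adapted mesh} if
\begin{enumerate}
\item the axis of each nontrivial rotation in $G$ meets $\partial P$ in two vertices, which we call \textit{poles}, and
\item the mirror of each reflection in $G$ meets $\partial P$ in a cycle of edges.
\end{enumerate}
A \textit{weight} is a $G$-invariant function $w_{ij}=w_{ji}>0$ on the edges.
\end{definition}

From now on $P$ is adapted.

\begin{remark}
The polytope serves only as a model for the combinatorics. Take a cell decomposition of a spherical orbifold whose singular locus is a subcomplex, and lift it to the sphere. Suppose that the lifted graph is simple and 3-connected, as it is whenever the lift is a simplicial complex. By Mani's theorem \cite{M} the lift is the boundary of a convex polytope on which the deck group acts by isometries. This polytope is an adapted mesh.
\end{remark}

\begin{definition}
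A map $\varphi:V\to S^2$ is \textit{admissible} if it is equivariant, that is $\varphi_{gi}=g\varphi_i$ for all $g\in G$, and $\varphi_p=u_p/|u_p|$ for every pole $p$. The set of admissible maps is denoted $\A$.
\end{definition}

The set $\A$ is compact, and it contains the radial projection $i\mapsto u_i/|u_i|$. Equivariance allows a vertex on a mirror to slide along that mirror.

\begin{definition}
A map $\varphi:V\to S^2$ is a \textit{convex embedding} if it extends to a homeomorphism $\partial P\to S^2$ that takes each face $F$ onto a strictly convex spherical polygon with corners $\varphi_i$, $i\in F$. Here strictly convex means that the polygon lies in an open hemisphere and has all angles less than $\pi$.
\end{definition}

If $\varphi$ is equivariant, the extension can be made equivariant by using barycentric subdivisions. It then descends to a homeomorphism $\partial P/G\to S^2/G$.

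\subsection{Energy and stress}

Let $\varphi$ be a map from $V$ to the unit sphere of any Euclidean space, and let $\ell_{ij}=\arccos\ip{\varphi_i}{\varphi_j}$. The \textit{energy} of $\varphi$ is the sum over the edges
\[
E(\varphi)=\sum_{ij}w_{ij}\ell_{ij}^2 .
\]
Put $c(\ell)=\ell/\sin\ell$, with $c(0)=1$. This function is strictly increasing on $[0,\pi)$. The function $a(x)=\arccos^2x$ is $C^1$ on $(-1,1]$, with $a'(\cos\ell)=-2c(\ell)$. Hence $a$ is strictly convex on $[-1,1]$.

\begin{definition}
Suppose $\ell_{ij}<\pi$ for every edge. The \textit{stress matrix} of $\varphi$ is the symmetric $V\times V$ matrix $M$ with
\[
M_{ij}=-w_{ij}c(\ell_{ij})\ \text{ for edges }ij,\qquad M_{ii}=\sum_{j\sim i}w_{ij}c(\ell_{ij})\cos\ell_{ij},
\]
and all other entries zero. The map $\varphi$ is \textit{harmonic} if $M\varphi=0$.
\end{definition}

We let matrices act on vector valued functions coordinatewise, and write $\ip{\xi}{M\xi}=\sum_{i,j}M_{ij}\ip{\xi_i}{\xi_j}$. The vector
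\begin{equation}\label{gradient}
(M\varphi)_i=-\sum_{j\sim i}w_{ij}c(\ell_{ij})\,(\varphi_j-\cos\ell_{ij}\,\varphi_i)
\end{equation}
is orthogonal to $\varphi_i$, and is half the gradient of $E$ with respect to $\varphi_i$. In particular $\ip{\varphi}{M\varphi}=0$. If $\varphi$ is equivariant then $M$ is $G$-invariant.

\begin{lemma}\label{tangent}
Let $M$ be the stress matrix of $\varphi$, and let $\psi$ be any map from $V$ to a unit sphere. Then
\[
E(\psi)\ge E(\varphi)+\ip{\psi}{M\psi},
\]
with equality only if $\psi$ and $\varphi$ have the same edge lengths.
\end{lemma}

\begin{proof}
The graph of $a$ lies above its tangent lines, so
\[
E(\psi)-E(\varphi)\ge 2\sum_{ij}M_{ij}\big(\ip{\psi_i}{\psi_j}-\ip{\varphi_i}{\varphi_j}\big)=\ip{\psi}{M\psi}-\ip{\varphi}{M\varphi}.
\]
The sum is over edges, and the diagonal terms on the right cancel because $|\psi_i|=|\varphi_i|=1$. The equality case follows from strict convexity.
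\end{proof}

\subsection{Well-signed matrices}

A symmetric $V\times V$ matrix $M$ is \textit{well-signed} if $M_{ij}<0$ for adjacent $i,j$, and $M_{ij}=0$ for distinct nonadjacent $i,j$. Stress matrices are well-signed. We list the eigenvalues as $\lambda_1\le\lambda_2\le\cdots$. By the Perron--Frobenius theorem, $\lambda_1$ is simple and has a positive eigenvector. So if $\ker M$ contains a function that changes sign, then $\lambda_1<0$ and $\lambda_2\le0$. We say that $M$ has \textit{index one} if $\lambda_1<0\le\lambda_2$.

We will use the following theorem.

\begin{theorem}[Lov\'asz--Schrijver \cite{LS}, Lov\'asz \cite{L}]\label{lovasz}\leavevmode
\begin{enumerate}
\item[(a)] Let $M$ be well-signed, of index one, with $\dim\ker M=3$. Suppose the coordinates of $\varphi:V\to\R^3$ form a basis of $\ker M$. Then there are $t_i>0$ such that $i\mapsto t_i\varphi_i$ identifies $\Gamma$ with the graph of a convex polytope having the origin in its interior.
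\item[(b)] Let $Q$ be a convex polytope with graph $\Gamma$, vertices $v_i$, and the origin in its interior. For each face $F$ let $y_F$ be the corresponding vertex of the polar polytope. For an edge $ij$ between faces $F,F'$ put $M^Q_{ij}=-|y_F-y_{F'}|/|v_i\times v_j|$. These entries extend uniquely to a well-signed matrix $M^Q$ with $M^Qv=0$, and $M^Q$ has index one.
\end{enumerate}
\end{theorem}

The Strong Arnold Property, which is often included among the hypotheses of (a), is automatic for 3-connected planar graphs (see \cite{SS}). Another proof of (b) is in \cite{I}. The faces of a 3-dimensional polytope are determined by its graph, so in (a) the map $\varphi/|\varphi|$ is a convex embedding.

The next lemma is also known (see van der Holst \cite{H} and \cite{LS}). We include the short proof.

\begin{lemma}\label{nodal}
Let $M$ be well-signed of index one, and let $0\ne f\in\ker M$.
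\begin{enumerate}
\item[(a)] The sets $\{f>0\}$ and $\{f<0\}$ are nonempty and induce connected subgraphs.
\item[(b)] The function $f$ does not vanish at three vertices of a face. In particular $\dim\ker M\le3$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\theta$ be the positive eigenvector of $M$. Since $f\perp\theta$, both sets are nonempty. The form of $M$ is nonnegative on $\theta^\perp$, and vanishes there only on $\ker M$. Note also that if a kernel function vanishes at a vertex adjacent to its support, then this vertex has neighbors of both signs.

For a component $C$ of either set, let $f_C$ equal $|f|$ on $C$ and zero elsewhere. The equation $Mf=0$ gives $\ip{f_C}{Mf_C}\le0$, with equality only if no edge joins $C$ to a vertex of the opposite sign. Suppose that $\{f>0\}$, say, is disconnected. For any two of its components $C,D$, choose $t>0$ with $f_C-tf_D\perp\theta$. Evaluating the form on this function shows that equality holds for both $C$ and $D$. So no edge joins $\{f>0\}$ to $\{f<0\}$.

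It follows that for any two components $C,D$, of either sign, some $f_C-tf_D$ with $t>0$ lies in $\ker M$. Therefore all components have the same set of outside neighbors. This set separates $\Gamma$, so it has at least three elements. As there are at least three components, we obtain a $K_{3,3}$ minor. This contradiction proves (a).

Now suppose $f$ vanishes at three vertices of a face. By 3-connectivity they are joined to a vertex of the support of $f$ by paths that meet only at that vertex. Stop each path just before it first enters the support. The three stopped paths are disjoint, and each is adjacent to both $\{f>0\}$ and $\{f<0\}$. Add a new vertex inside the face, joined to the three given vertices. The resulting planar graph has a $K_{3,3}$ minor, which is impossible.
\end{proof}

At a pole, this restricts the way a rotation can act on the kernel.

\begin{lemma}\label{rotation}
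Let $r\in G$ be a rotation through $2\pi/n$, $n\ge2$, and let $M$ be well-signed, $r$-invariant and of index one.
\begin{enumerate}
\item[(a)] The space of $r$-invariant functions in $\ker M$ has dimension at most one.
\item[(b)] Every eigenvalue of $r$ on $\ker M$ is $1$ or $e^{\pm2\pi\sqrt{-1}/n}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $p$ be a pole of $r$, and consider $0\neq f\in\ker M$ with $f(p)=0$. The vertex $p$ and two consecutive neighbors lie on a face. So by Lemma~\ref{nodal}(b), $f$ is nonzero at some neighbor of $p$, and hence takes both signs on these neighbors. On the other hand, $p$ cannot have four neighbors with signs $+,-,+,-$ in cyclic order. Indeed, a path in $\{f>0\}$ between the positive ones would close up through $p$ to a Jordan curve separating the negative ones, contrary to Lemma~\ref{nodal}(a).

If (a) fails, some nonzero invariant $f\in\ker M$ vanishes at $p$. Its pattern of signs around $p$ contains both signs and repeats $n$ times. This gives the forbidden alternation.

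If (b) fails, there is a complex function $0\neq F\in\ker M$ with $F\circ r=e^{2\pi\sqrt{-1}\,m/n}F$ and $2\le m\le n/2$. Then $F(p)=0$, so $F(v)\ne0$ for some neighbor $v$ of $p$. Let $f$ be the real part of a generic complex multiple of $F$. The neighbors $r^jv$, $0\le j<n$, are in cyclic order. The values of $f$ on them are nonzero and proportional to $\cos(\alpha+2\pi mj/n)$ for some $\alpha$. The argument of the cosine increases by at most $\pi$ at each step, and by $2\pi m$ in a full turn. So there are $2m\ge4$ changes of sign, again a contradiction.
\end{proof}

\section{Existence of relaxed minimizers}\label{SExist}

\subsection{Function spaces}

Let $Z_0\subset\R^3$ be the subspace of vectors fixed by $G$, and let $W=Z_0^\perp$. In this section we assume that
\begin{equation}\label{standing}
Z_0=0,\quad\text{or $Z_0$ is the axis of a nontrivial rotation in $G$.}
\end{equation}
This holds whenever $|G|\ge3$, because a subgroup of $O(2)$ of order at least three contains a nontrivial rotation. In the second case of \eqref{standing} there are exactly two poles, and both are fixed by $G$.

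Put $k=3|V|+1$, and let $G$ act diagonally on
\[
Y=Z_0\oplus W^k .
\]

\begin{definition}
A \textit{relaxed map} is an equivariant map $\varphi$ from $V$ to the unit sphere of $Y$. If $Z_0\neq0$ we also require $\varphi_p=u_p/|u_p|\in Z_0$ at the two poles. We write $\RR$ for the set of relaxed maps, and call a minimizer of $E$ on $\RR$ a \textit{relaxed minimizer}.
\end{definition}

Using the first copy of $W$, we regard $\A$ as a subset of $\RR$.

\subsection{Existence}

\begin{proposition}\label{relaxed}
Relaxed minimizers exist. Each relaxed minimizer $\varphi$ has the following properties.
\begin{enumerate}
\item[(a)] Every edge has length less than $\pi$, so the stress matrix $M$ is defined.
\item[(b)] $M\varphi=0$.
\item[(c)] $\ip{\xi}{M\xi}\ge0$ for every equivariant map $\xi:V\to W$.
\end{enumerate}
\end{proposition}

\begin{proof}
Existence follows from the compactness of $\RR$. The equivariant maps $V\to W$ form a vector space of dimension less than $k$. So the $k$ components of $\varphi$ in $W$ are linearly dependent. After mixing the copies of $W$ by an element of $O(k)$, we may assume that the last component is zero. For an equivariant $\xi:V\to W$ and small $\epsilon>0$, define
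\[
\varphi^\epsilon_i=\sqrt{1-\epsilon^2|\xi_i|^2}\;\varphi_i+\epsilon\,(0,\ldots,0,\xi_i).
\]
If $Z_0\ne0$ then $\xi$ vanishes at the poles, because $W$ has no nonzero fixed vector. Thus $\varphi^\epsilon\in\RR$ in all cases. We have
\begin{equation}\label{expand}
\ip{\varphi^\epsilon_i}{\varphi^\epsilon_j}=\cos\ell_{ij}+\epsilon^2\Big(\ip{\xi_i}{\xi_j}-\tfrac12(|\xi_i|^2+|\xi_j|^2)\cos\ell_{ij}\Big)+O(\epsilon^4).
\end{equation}

For (a), let $\xi_i$ be the projection of $u_i$ to $W$. By \eqref{standing} and the adaptedness of $P$, the midpoint of an edge does not lie in $Z_0$. Hence $\xi_i+\xi_j\ne0$ for every edge $ij$. Unit vectors $x,y$ at spherical distance $\ell$ satisfy $|x+y|\le\pi-\ell$, so
\[
\ell^\epsilon_{ij}\le\pi-\epsilon|\xi_i+\xi_j| .
\]
The energy of an edge of length $\pi$ therefore drops by at least a positive constant times $\epsilon$. By \eqref{expand}, the energy of every other edge changes by $O(\epsilon^2)$. So a minimizer has no edge of length $\pi$.

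For (b), note that $M\varphi$ is an equivariant tangent field along $\varphi$. If $Z_0\neq 0$, its value at a pole $p$ lies in $Z_0=\R\varphi_p$ and is orthogonal to $\varphi_p$, so it is zero. Hence normalizing $\varphi-\epsilon M\varphi$ gives a path in $\RR$. The derivative of $E$ along this path is $-2\sum_i|(M\varphi)_i|^2$, which must vanish.

Finally, \eqref{expand} and the formula for $a'$ give $E(\varphi^\epsilon)=E(\varphi)+\epsilon^2\ip{\xi}{M\xi}+o(\epsilon^2)$. This proves (c).
\end{proof}

Next we show that the index of the stress matrix controls the dimension of the image.

\begin{proposition}\label{span}
Let $|G|\ge3$, and let $\varphi$ be a relaxed minimizer whose stress matrix has index one. Then the linear span $L\subset Y$ of $\varphi(V)$ is equivariantly isometric to $\R^3$. Under any such identification $\varphi$ is a harmonic convex embedding.
\end{proposition}

\begin{proof}
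Composition with $\varphi$ embeds the dual of $L$ in $\ker M$. So $\dim L\le3$ by Lemma~\ref{nodal}(b). It suffices to show that $L\cong\R^3$ as representations of $G$. Indeed, isomorphic orthogonal representations are equivariantly isometric, and the last assertion then follows from Theorem~\ref{lovasz}(a).

If $\R^3$ is irreducible, then $Y$ is a sum of copies of $\R^3$, and we are done because $L\ne0$.

Otherwise there is an invariant line. We claim that some invariant line $Z$ is a rotation axis. If $Z_0\ne0$ we take $Z=Z_0$. In general $G\cap SO(3)$ is nontrivial. If it contains no nontrivial rotation about a given invariant line, then it acts faithfully on that line and has order two. It is a normal subgroup, so the axis of its half-turn is invariant. This proves the claim.

Let $r$ generate the rotations about $Z$, let $p,q$ be the poles on $Z$, and let $H=Z^\perp$. The space $Y$ is the sum of copies of $Z$, which make up the fixed space of $r$, and copies of $H$. Accordingly $L=L_Z\oplus L_H$. We have $\varphi_p\in L_Z$, and $\dim L_Z\le1$ by Lemma~\ref{rotation}(a). Hence
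\[
L_Z=\R\varphi_p\cong Z,\qquad \dim L_H\le2 .
\]
Moreover $\varphi_q=-\varphi_p$. If $Z=Z_0$ this is part of the definition of $\RR$. If not, some element of $G$ acts on $Z$ by $-1$, and it exchanges $p$ and $q$. Since no edge has antipodal endpoints,
\begin{equation}\label{leave}
\text{every edge path from $p$ to $q$ contains a vertex $i$ with $\varphi_i\notin L_Z$.}
\end{equation}
In particular $L_H\ne0$. If $H$ is irreducible, it follows that $L_H\cong H$, as required.

If $H$ is reducible, then in suitable coordinates $G$ consists of diagonal matrices, and it has order 4 or 8. There are three cases.

\textit{Case 1: $G$ contains the half-turns about all three coordinate axes.} The image of a pole on any of these axes spans a subrepresentation of $L$ isomorphic to that axis. The three axes are inequivalent representations, so $L\cong\R^3$.

\textit{Case 2: $G$ is generated by the reflections in two planes $Z\oplus H_1$ and $Z\oplus H_2$.} Each mirror contains an edge path from $p$ to $q$, whose image is fixed by the reflection. By \eqref{leave}, $L$ contains a copy of $H_1$ and a copy of $H_2$. These are inequivalent, so $L_H\cong H$.

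\textit{Case 3: $G$ is generated by the half-turn $r$ and the reflection in $H$.} The edge cycle in the mirror $H$ is mapped into $L_H$. It contains vertices $i$ and $ri$, whose images are antipodal. If $L_H$ were a line, some edge of the cycle would have length $\pi$. So $\dim L_H=2$. As $G$ acts on $H$ by scalars, $L_H\cong H$.
\end{proof}

\section{The index of the stress matrix}\label{SIndex}

We now verify the hypothesis of Proposition~\ref{span}. The two cases in \eqref{standing} need different arguments.

\subsection{Groups without a fixed vector}

We first recall Maxwell's construction of a polytope from a stress, in the form used in \cite{L}.

\begin{lemma}\label{maxwell}
Let $\varphi:V\to S^2$ be a harmonic convex embedding. Then its stress matrix has index one. Moreover there is a convex polytope, combinatorially dual to $P$, with outer unit face normals $\varphi_i$ and edge lengths $w_{ij}\ell_{ij}$.
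\end{lemma}

\begin{proof}
The cones over the images of the faces subdivide $\R^3$. For an edge $ij$ between faces $F,F'$, we prescribe
\[
y_{F'}-y_F=\pm M_{ij}\,\varphi_i\times\varphi_j,
\]
with the sign chosen so that this vector points to the side of $F'$. Around a vertex $i$ the prescribed differences add up to $\pm\varphi_i\times(M\varphi)_i=0$. Hence vectors $y_F$ with these differences exist. We normalize them so that $\sum_Fy_F=0$. Their differences span $\R^3$, so the origin is interior to their convex hull.

Let $h(x)=\ip{y_F}{x}$ on the cone of $F$. This function is continuous and has a strictly convex crease along every wall. So it is convex, it equals $\max_F\ip{y_F}{x}$, and its domains of linearity are exactly the given cones. Therefore $Q=\{h\le1\}$ is a convex polytope with graph $\Gamma$ and vertices $\varphi_i/h(\varphi_i)$, and its polar has vertices $y_F$.

By Theorem~\ref{lovasz}(b), we have $M^Q_{ij}=h(\varphi_i)M_{ij}h(\varphi_j)$ for all $i,j$, and so $M$ has index one. The polar of $Q$ has face normals $\varphi_i$ and edge lengths $|M_{ij}|\sin\ell_{ij}=w_{ij}\ell_{ij}$.
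\end{proof}

\begin{lemma}\label{calibration}
Let $Z_0=0$, and let $\varphi:V\to S^2$ be an equivariant harmonic convex embedding. Then $\varphi$ is a relaxed minimizer. Every relaxed minimizer has the form $A\varphi$ for an equivariant linear isometry $A:\R^3\to Y$.
\end{lemma}

\begin{proof}
The stress matrix $M$ has index one, and its positive eigenvector $\theta$ is $G$-invariant. Let $\psi\in\RR$. The vector $\sum_i\theta_i\psi_i$ is fixed by $G$, so it is zero. Thus the coordinates of $\psi$ are orthogonal to $\theta$, and $\ip{\psi}{M\psi}\ge0$. By Lemma~\ref{tangent}, $E(\psi)\ge E(\varphi)$.

Suppose equality holds. Then $M\psi=0$, and $\psi$ has the same edge lengths as $\varphi$. By Lemma~\ref{nodal}(b) the coordinates of $\varphi$ span $\ker M$. So $\psi=A\varphi$ for a linear map $A$, which is necessarily equivariant. The vector $(A^TA-I)\varphi_i$ is orthogonal to $\varphi_i$ and to $\varphi_j$ for all $j\sim i$. These vectors span $\R^3$, because the faces are strictly convex. Hence $(A^TA-I)\varphi_i=0$ for every $i$, and $A^TA=I$.
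\end{proof}

We now deform the weights. As in the proof of Theorem~\ref{lovasz}(b) in \cite{L}, the bound on the dimension of the kernel prevents eigenvalues from crossing zero.

\begin{proposition}\label{nofixed}
Let $|G|\ge3$ and $Z_0=0$. For every weight, the stress matrix of every relaxed minimizer has index one, and some relaxed minimizer belongs to $\A$.
\end{proposition}

\begin{proof}
Let $\varphi,\psi$ be relaxed minimizers for a weight $w$, and let $M$ be the stress matrix of $\varphi$. Since $Y=W^k$, Proposition~\ref{relaxed}(c) gives $\ip{\psi}{M\psi}\ge0$. By Lemma~\ref{tangent} the two maps have the same edge lengths. So the stress matrix $M(w)$ depends only on $w$. A limit of minimizers for converging weights is a minimizer for the limit weight. Since $\RR$ is compact, $M(w)$ is continuous in $w$.

The weights form a convex set. Let $\Omega$ be the set of weights for which $M(w)$ has index one. We show that $\Omega$ is nonempty, closed and open.

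Let $\varphi^0_i=u_i/|u_i|$, with edge lengths $\ell^0_{ij}$, and put
\[
w^0_{ij}=-|u_i|\,|u_j|\,M^P_{ij}/c(\ell^0_{ij}).
\]
This is a weight, and the equation $M^Pu=0$ shows that $\varphi^0$ is harmonic for it. By Lemmas~\ref{maxwell} and \ref{calibration}, $w^0\in\Omega$.

The coordinates of a relaxed map have sum zero over $V$. So $\ker M(w)$ always contains a function that changes sign, and $\lambda_1(M(w))<0$. Thus $\Omega=\{w:\lambda_2(M(w))\ge0\}$ is closed.

Suppose that $w\in\Omega$ and $w_n\to w$. After passing to a subsequence, relaxed minimizers for $w_n$ converge to one for $w$. By Proposition~\ref{span} the limit spans a space of dimension three. So $\dim\ker M(w_n)\ge3$ for large $n$. The only eigenvalues of $M(w)$ that vanish are $\lambda_2,\lambda_3,\lambda_4$. Therefore these same three eigenvalues vanish for $M(w_n)$, and $w_n\in\Omega$. It follows that $\Omega$ is open, and hence contains every weight.

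It remains to place the poles. By Proposition~\ref{span}, each weight has a relaxed minimizer $\varphi:V\to S^2$ that is a convex embedding. By Lemma~\ref{calibration} the numbers $\ip{\varphi_i}{\varphi_j}$, $i,j\in V$, are the same for all relaxed minimizers. So they too are continuous in $w$. For a pole $p$, equivariance forces $\varphi_p=\pm\varphi^0_p$. Hence for two poles $p,q$ the number $\ip{\varphi_p}{\varphi_q}$ takes at most two values as $w$ varies. It is therefore constant, and equal to its value $\ip{\varphi^0_p}{\varphi^0_q}$ at $w^0$.

Consequently $\varphi_p\mapsto\varphi^0_p$ extends to an equivariant linear isometry of the span of the poles. Extend it by the identity on the orthogonal complement. Composing $\varphi$ with this isometry gives a relaxed minimizer in $\A$.
\end{proof}

\subsection{Groups with a fixed axis}

When $Z_0\neq0$, Proposition~\ref{relaxed}(c) says nothing about invariant functions. We use the nodal domains of the height function instead.

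\begin{proposition}\label{fixedaxis}
Let $|G|\ge3$ and $Z_0\ne0$. For every weight, the stress matrix of every relaxed minimizer has index one, and some relaxed minimizer belongs to $\A$.
\end{proposition}

\begin{proof}
Let $\varphi$ be a relaxed minimizer with stress matrix $M$, and let $z:V\to\R$ be its coordinate along $Z_0$. This function is $G$-invariant, $Mz=0$, and $z_p=1$, $z_q=-1$ at the two poles.

We first show that $V^+=\{z>0\}$ is connected. Suppose not, and let $C$ be the union of its components that do not contain $p$. This set is $G$-invariant, so reversing the sign of $z$ on $C$ gives another relaxed map. The outside neighbors of $C$ have $z\le0$, so no edge becomes longer. By minimality all lengths are unchanged, and the new map is a minimizer with the same stress matrix. Subtracting the two height functions, we find that $z\cdot 1_C\in\ker M$. This is impossible, since $M(z\cdot1_C)$ is negative at an outside neighbor of $C$. In the same way $V^-=\{z<0\}$ is connected.

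Define positive semidefinite $G$-invariant matrices $B$ and $D$ by
\[
\ip{f}{Bf}=\sum_{ij:\ z_iz_j<0}|M_{ij}z_iz_j|\Big(\frac{f_i}{z_i}-\frac{f_j}{z_j}\Big)^2,\qquad
\ip{f}{Df}=\sum_{i:\ z_i=0}f_i^2,
\]
where the first sum is over edges. Both matrices annihilate $z$. On an edge between $V^+$ and $V^-$ we have $B_{ij}=-M_{ij}$. So for $0\le t<1$ the matrix
\[
M_t=M+tB+\frac{t}{1-t}D
\]
is well-signed. Since $M_tz=0$, we have $\lambda_1(M_t)<0$ and $\lambda_2(M_t)\le0$.

We claim that $\lambda_2(M_t)=0$ for $t$ near 1. Let $z^\pm=z\cdot1_{V^\pm}$. The principal submatrix of $M+B$ on $V^+\cup V^-$ has two diagonal blocks. Each is well-signed on a connected graph and annihilates a function of one sign. By the Perron--Frobenius theorem this submatrix is positive semidefinite, with kernel spanned by $z^+$ and $z^-$.

Suppose that $t_n\to1$, and that $f_n\perp z^\pm$ are unit vectors with $\ip{f_n}{M_{t_n}f_n}\le0$. A limit $f$ of the $f_n$ satisfies $Df=0$, $\ip{f}{(M+B)f}\le0$ and $f\perp z^\pm$. This forces $f=0$, which is absurd. So for $t$ near 1 the matrix $M_t$ is positive definite on a subspace of codimension two, and $\lambda_3(M_t)>0$. As zero is an eigenvalue, the claim follows.

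Now suppose that $\lambda_2(M)<0$, and let
\[
s=\sup\{t:\lambda_2(M_t)<0\}.
\]
Then $0<s<1$, and $M_s$ has index one. Let $r$ be the rotation through $2\pi/n$ that generates the rotations in $G$. By Lemma~\ref{rotation},
\[
\ker M_s=\R z\oplus K,
\]
where $K$ is $G$-invariant, $\dim K\le2$, and the eigenvalues of $r$ on $K$ are $e^{\pm2\pi\sqrt{-1}/n}$.

Every irreducible summand of $K$ occurs in $W$. Indeed, $G$ is cyclic or dihedral. If $n\ge3$, a nonzero $K$ is a plane on which $r$ acts as a rotation through $2\pi/n$, so $K\cong W$. If $n=2$ then $G$ has order four, and its two characters that take the value $-1$ at $r$ are the two summands of $W$.

Therefore $K$ is spanned by the coordinates of equivariant maps $\xi:V\to W$ with $M_s\xi=0$. For such a map,
\[
0=\ip{\xi}{M\xi}+s\ip{\xi}{B\xi}+\frac{s}{1-s}\ip{\xi}{D\xi}.
\]
All three terms are nonnegative, the first by Proposition~\ref{relaxed}(c). Hence $B\xi=D\xi=0$. It follows that $\ker M_s\subset\ker M_t$ for all $t$. The nonzero eigenvalues of $M_s$ keep their signs under a small change of $t$, so $M_t$ has index one for all $t$ near $s$. This contradicts the choice of $s$. Thus $M$ has index one.

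By Proposition~\ref{span}, the span of $\varphi(V)$ is equivariantly isometric to $\R^3$. We may choose the isometry to be the identity on $Z_0$. It then carries $\varphi$ into $\A$.
\end{proof}

\section{Properties of minimizing maps}\label{SProp}

We can now return to maps into $S^2$.

\begin{theorem}\label{main}
Let $G\subset O(3)$ be a finite group with $|G|\ge3$, let $P$ be an adapted mesh, and let $w$ be a weight. Then every minimizer of $E$ on $\A$ is a harmonic convex embedding.
\end{theorem}

\begin{proof}
By Propositions~\ref{nofixed} and \ref{fixedaxis}, the minima of $E$ on $\A$ and on $\RR$ are equal. So a minimizer on $\A$ is a relaxed minimizer. By the same propositions its stress matrix has index one, and Proposition~\ref{span} applies.
\end{proof}

\begin{theorem}\label{unique}
In the setting of Theorem~\ref{main}, suppose that $G$ fixes no nonzero vector, and let $\varphi$ minimize $E$ on $\A$. For an equivariant map $\psi:V\to S^2$ the following are equivalent.
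\begin{enumerate}
\item[(a)] $\psi$ has least energy among equivariant maps to $S^2$.
\item[(b)] $\psi$ is a harmonic convex embedding.
\item[(c)] $\psi=A\varphi$ for some $A\in O(3)$ commuting with $G$.
\end{enumerate}
If the poles span $\R^3$, then $\varphi$ is the only minimizer in $\A$.
\end{theorem}

\begin{proof}
By Theorem~\ref{main}, (c) implies (b). Lemma~\ref{calibration} applied to $\psi$ shows that (b) implies (a). The same lemma applied to $\varphi$ shows that (a) implies (c). Finally, if $A\varphi$ is admissible then $A$ fixes every pole.
\end{proof}

By duality this is a statement about convex polytopes.

\begin{corollary}\label{polytope}
Under the hypotheses of Theorem~\ref{unique}, there is a $G$-invariant convex polytope, equivariantly combinatorially dual to $P$, in which the length of the edge dual to $ij$ is $w_{ij}$ times its exterior dihedral angle. It is unique up to an orthogonal map commuting with $G$.
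\end{corollary}

\begin{proof}
Apply Lemma~\ref{maxwell} to the minimizer $\varphi$. The exterior dihedral angles of the resulting polytope are the numbers $\ell_{ij}$. Its normals and edge lengths determine its edge vectors, and hence determine the polytope up to translation. So it is $G$-invariant once the sum of its vertices is zero.

Conversely, the outer unit normals of any such polytope form an equivariant convex embedding $\psi$. Within each face, the outer unit normals of the sides, multiplied by the lengths of the sides, add up to zero. By \eqref{gradient} this says that $\psi$ is harmonic. Thus $\psi=A\varphi$ by Theorem~\ref{unique}. The two polytopes then differ by $A$ and a translation, and the translation vanishes because it is fixed by $G$.
\end{proof}

\subsection{Groups of order at most two}

The remaining groups are the trivial group and those generated by a reflection, by $-I$, or by a half-turn.

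\begin{theorem}\label{sharp}
For every $G\subset O(3)$ with $|G|\le2$ there are an adapted mesh and a weight such that every minimizer on $\A$ has its image in a great circle. In particular no minimizer is an embedding.
\end{theorem}

\begin{proof}
Choose coordinates in which $G$ is diagonal, and let $P$ be the octahedron with vertices $\pm e_1,\pm e_2,\pm e_3$. It is adapted. If $G$ is trivial or is generated by a reflection, then $\A$ contains constant maps, so every minimizer is constant.

Let $G=\{\pm I\}$. Give weight 1 to the edges from $e_i$ to $e_j$ and to their antipodes, and weight 3 to the other edges. If $\alpha_{ij}$ is the distance between the images of $e_i$ and $e_j$, then
\[
E=2\sum_{i<j}\big(\alpha_{ij}^2+3(\pi-\alpha_{ij})^2\big).
\]
Suppose that a minimizer sends $e_1,e_2,e_3$ to linearly independent vectors. Then the three distances can be varied independently, so each equals $3\pi/4$. But the perimeter of a spherical triangle is at most $2\pi$. Hence the image lies in a great circle.

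Let $G$ be generated by the half-turn about $e_3$. Give weight $3N$ to the edges at $e_3$ and weight $N$ to those at $-e_3$. Give weight 2 to the orbit of the edge from $e_1$ to $e_2$, and weight 1 to the orbit of the edge from $e_1$ to $-e_2$. Let $\alpha,\beta$ be the distances from $e_3$ to the images of $e_1,e_2$, and let $y$ be the cosine of the difference of their longitudes. Then
\[
E=2N\big(3\alpha^2+(\pi-\alpha)^2+3\beta^2+(\pi-\beta)^2\big)+4\ell_+^2+2\ell_-^2,
\]
where $\cos\ell_\pm=\cos\alpha\cos\beta\pm y\sin\alpha\sin\beta$. As $N\to\infty$, minimizers satisfy $\alpha,\beta\to\pi/4$. Since $\ell_\pm\le\alpha+\beta$ and $c(\pi/2)<2$, for large $N$ every minimizer has $c(\ell_-)<2\le2c(\ell_+)$. Therefore
\[
\frac{\partial E}{\partial y}=4\sin\alpha\sin\beta\,\big(c(\ell_-)-2c(\ell_+)\big)<0 .
\]
So $y=1$, and the image lies in a great circle through $e_3$.
\end{proof}

For the projective plane, the collapse in this example is the only obstruction.

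\begin{theorem}\label{projective}
Let $G=\{\pm I\}$. For every centrally symmetric $P$ and every weight, exactly one of the following holds.
\begin{enumerate}
\item[(a)] The minimizer on $\A$ is unique up to $O(3)$, and it is the only harmonic convex embedding in $\A$ up to $O(3)$.
\item[(b)] Every minimizer on $\A$ has its image in a great circle, and $\A$ contains no harmonic convex embedding.
\end{enumerate}
\end{theorem}

\begin{proof}
Here $Z_0=0$ and there are no poles. Let $M$ be the stress matrix of a relaxed minimizer. Its kernel contains a nonzero odd function, so $\lambda_1<0$. By Proposition~\ref{relaxed}(c), $M$ is nonnegative on odd functions. If $\lambda_2<0$, there is therefore an even eigenfunction $f$ for $\lambda_2$. By Lemma~\ref{nodal}(a) applied to $M-\lambda_2I$, each of the sets $\{f>0\}$ and $\{f<0\}$ contains a path between antipodal vertices. These paths project to disjoint noncontractible loops in the projective plane, which is impossible. So $M$ has index one.

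By Lemma~\ref{nodal}(b) the minimizer spans at most three dimensions, so it is isometric to a map in $\A$. Hence every minimizer on $\A$ is a relaxed minimizer. If one of them spans $\R^3$, it is a convex embedding by Theorem~\ref{lovasz}(a), and Lemma~\ref{calibration} gives (a). Otherwise the same lemma gives (b).
\end{proof}

\end{document}
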